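\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{pdfborder=0 0 0}
\numberwithin{equation}{section}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CO}{\mathcal{O}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of broadband approximate cloaking for the Helmholtz equation with a Drude-Lorentz refractive index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cakoni, Hovsepyan and Vogelius estimated the field scattered by a soft obstacle inside a transformation optics cloak with Drude-Lorentz dispersion, in two and three dimensions. They deduced approximate cloaking over any finite band of frequencies. We give a short, elementary proof of these results. It rests on one inequality: the quadratic mean of an outgoing wave over concentric spheres decays at least as fast as the fundamental solution. We prove this inequality by integrating Bessel's equation along a vertical line in the complex plane. The argument also removes two hypotheses from the main estimate, namely the upper bound on the frequency in terms of the regularization parameter, and the bound on the gradient of the incident wave.
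\end{abstract}

\section{Introduction}

This paper is about the scattering estimates behind a passive, broadband approximate cloak for the Helmholtz equation in $\RR^d$, $d=2,3$. Cloaking by a change of variables goes back to Greenleaf, Lassas and Uhlmann \cite{GLU}, Pendry, Schurig and Smith \cite{PSS}, and Leonhardt \cite{Leo}. In its regularized form \cite{KSVW,KOVW}, a ball of small radius $\epsilon$ is expanded to the region to be hidden. Nguyen and Vogelius \cite{NV16} introduced Drude-Lorentz dispersion into the analysis of such cloaks. Cakoni, Hovsepyan and Vogelius \cite{CHV} then treated the scattering of an incident wave by a dispersive cloak around a soft obstacle. Their main estimate \cite[Theorem 3.3]{CHV} is explicit in $\epsilon$ and in the wave number $k$. If the resonant frequency of the material is high enough, it shows that on a finite band the scattered field is $O(\epsilon)$ for $d=3$ and $O(1/|\ln\epsilon|)$ for $d=2$ \cite[Theorem 3.5]{CHV}.

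The proof in \cite{CHV}, the only one we know of, inverts a Lippmann-Schwinger equation built on the Dirichlet Green's function of the exterior of the small ball. It imports the exterior estimates of Nguyen and Vogelius \cite{NV12}, which measure Dirichlet data in a rescaled $H^{1/2}$ norm and are applied for bounded $\epsilon k$. To use them one needs the gradient of a volume potential near the small ball, and this is obtained from kernel estimates and Marcinkiewicz interpolation.

We measure the Dirichlet data in $L^2$ instead. The scattered field is a free space volume potential plus an outgoing wave. The potential is bounded pointwise by the Cauchy-Schwarz inequality, and this also bounds the Dirichlet data of the outgoing wave. The decay of spherical means (Lemma~\ref{LEM means}) carries the bound to every larger sphere, and one absorption step ends the proof. We use no Dirichlet Green's function, no gradient estimate, no interpolation, and no lemma from \cite{CHV} or \cite{NV12}.

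The ingredients have a history. The splitting of the field is standard; it underlies the decomposition $T=T_1+T_2$ in \cite{CHV}, and also appears in \cite{KS}. The monotonicity properties of Hankel functions behind Lemma~\ref{LEM means} are classical consequences of Nicholson's integral \cite[\S13.74]{Wat}. The closest earlier work is that of Capdeboscq \cite{Cap} and of Capdeboscq, Leadbetter and Parker \cite{CLP}, who estimate, one mode at a time, the field scattered by a small penetrable disk or ball. In particular, the three-dimensional inequality of Lemma~\ref{LEM means} is a step in the proof of \cite[Theorem 2.1]{CLP}. Our contribution is the observation that this inequality and its planar analogue suffice for the whole cloaking estimate. We also avoid Nicholson's integral, deriving the monotonicity in a few lines from the differential equation by an instance of Hille's ``Green's transform'' \cite{Hil}.

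The Appendix, which is independent of the scattering estimates, gives a short proof of the remaining result of \cite{CHV}, on transmission eigenvalues.

\section{Preliminaries}

Write $B_r=\{x\in\RR^d:|x|<r\}$ and $S_r=\partial B_r$. Throughout, $0<\epsilon<1$ and $\CO=B_2\setminus\overline{B}_\epsilon$. Let $F:\RR^d\setminus B_\epsilon\to\RR^d\setminus B_1$ be the bi-Lipschitz map which is the identity outside $B_2$ and satisfies
\[
F(x)=\frac{2-2\epsilon+|x|}{2-\epsilon}\,\frac{x}{|x|},\qquad \epsilon\le|x|\le2 .
\]
Its Jacobian in $\CO$ is the radial function
\begin{equation}\label{g}
g=\det DF=\frac{1}{2-\epsilon}\left(\frac{|F(x)|}{|x|}\right)^{d-1},\qquad 0<g\le\epsilon^{1-d}.
\end{equation}
The cloak of \cite{CHV} occupies $B_2\setminus B_1$. At the point $F(x)$, $x\in\CO$, its coefficients are
\[
A_c=\frac{DF(x)DF(x)^T}{g(x)},\qquad q_c=\frac1{g(x)}+\sigma_\epsilon(k),\qquad\text{where}\quad \sigma_\epsilon(k)=\frac{1}{k_\epsilon^2-k^2-ik}
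\]
and $k_\epsilon>\frac12$ is the resonant frequency. Outside $B_2$ we have $A_c=I$ and $q_c=1$.

Let $k>0$, and let the incident field $u^i$ solve $\Delta u^i+k^2u^i=0$ in $\RR^d$. The total field $u_c$ is the $H^1_{loc}$ solution of
\[
\operatorname{div}(A_c\nabla u_c)+k^2q_cu_c=0\ \text{ in }\RR^d\setminus\overline B_1,\qquad u_c=0\ \text{ on }S_1,\qquad u_c-u^i\ \text{ outgoing}.
\]
Here $H^1_{loc}$ means $H^1$ on bounded subsets of the domain, and a function $w$ is outgoing if $\partial_rw-ikw=o(r^{(1-d)/2})$ uniformly as $r=|x|\to\infty$. The scattered field is $u_c^s=u_c-u^i$ in $\RR^d\setminus\overline B_2$. Its far field pattern is $u_\infty(\hat x)=\lim_{r\to\infty}r^{(d-1)/2}e^{-ikr}u_c^s(r\hat x)$, $\hat x\in S_1$.

Changing variables in the weak formulation, we see that $u=u_c\circ F$ is an $H^1_{loc}$ solution of
\begin{equation}\label{u}
\Delta u+k^2qu=0\ \text{ in }\RR^d\setminus\overline B_\epsilon,\qquad u=0\ \text{ on }S_\epsilon,\qquad u-u^i\ \text{ outgoing},
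\end{equation}
where $q=1+\sigma_\epsilon(k)g$ in $\CO$ and $q=1$ outside $B_2$. Moreover $u-u^i=u_c^s$ outside $B_2$.

We abbreviate the Hankel function $H_\nu^{(1)}$ to $H_\nu$, and write the outgoing fundamental solution as a function of the radius:
\[
\Phi_k(r)=\frac{e^{ikr}}{4\pi r}\quad(d=3),\qquad\qquad \Phi_k(r)=\frac i4H_0(kr)\quad(d=2).
\]
We shall use three textbook facts; see \cite{CK} and \cite[Chapter 10]{NIST}.
\begin{enumerate}
\item[(a)] Let $f\in L^2(\RR^d)$ have compact support. Then $\Phi_k*f=\int\Phi_k(|\cdot-y|)f(y)\,dy$ is the unique outgoing solution of $\Delta v+k^2v=-f$ in $\RR^d$. It lies in $H^2_{loc}$, and so is continuous. Its far field pattern is $\gamma_d\int e^{-ik\hat x\cdot y}f(y)\,dy$, where $\gamma_3=1/(4\pi)$ and $\gamma_2=e^{i\pi/4}/\sqrt{8\pi k}$.

\item[(b)] Let $w$ be an outgoing solution of $\Delta w+k^2w=0$ in $|x|>\epsilon$, and let $Y$ be a spherical harmonic of degree $n$. Then $w_Y(r)=\int_{S_1}w(r\theta)\overline{Y(\theta)}\,d\theta$ is a constant multiple of $r^{-\nu_0}H_{\nu_0+n}(kr)$, where $\nu_0=\frac d2-1$. Also, $\Phi_k(r)$ is a nonzero multiple of $r^{-\nu_0}H_{\nu_0}(kr)$.

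\item[(c)] For $\nu\ge0$, $H_\nu$ is a holomorphic solution of $z^2H''+zH'+(z^2-\nu^2)H=0$ in $\re z>0$, with no positive zeros. Both $H_\nu$ and $H_\nu'$ are $O(|z|^{-1/2}e^{-\im z})$ as $z\to\infty$ with $0\le\arg z<\frac\pi2$. Finally, $|H_0(t)|\sim\frac2\pi|\ln t|$ as $t\to0^+$.
\end{enumerate}

\section{Main Results}

Following \cite{CHV}, put
\[
M_{\epsilon,k}=\|q-1\|_{L^\infty(\CO)},\qquad
a(k)=\begin{cases}1,&d=3,\\ \min\{1+|\ln k|,\,k^{-1/4}\},&d=2.\end{cases}
\]
The symbol $\lesssim$ denotes inequality up to a constant factor, whose dependence is specified in each case.

\begin{theorem}\label{THM main}
There is an absolute constant $c>0$ with the following property. Let $R>2$ and $k>0$, and assume that $\|u^i\|_{L^\infty(B_\epsilon)}\le C$ and $k^2a(k)M_{\epsilon,k}<c$. Then
\begin{align}
\|u_c^s\|_{L^2(B_R\setminus B_2)}&\lesssim\epsilon+k^2a(k)M_{\epsilon,k}\|u^i\|_{L^2(B_2)},&&d=3,\label{3d}\\
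\|u_c^s\|_{L^2(B_R\setminus B_2)}&\lesssim\frac{|H_0(k)|}{|H_0(\epsilon k)|}+k^2a(k)M_{\epsilon,k}\left(1+\|u^i\|_{L^2(B_2)}\right),&&d=2,\label{2d}
\end{align}
with implicit constants depending only on $R$ and $C$.
\end{theorem}

This contains \cite[Theorem 3.3]{CHV}. That theorem assumes in addition that $\epsilon k<k_0$ and that $\epsilon\|\nabla u^i\|_{L^\infty(B_\epsilon)}$ is bounded. It also lets $c$ depend on $k_0$ and $R$, and has the larger norm $\|u^i\|_{L^2(B_R)}$ on the right. The following consequence contains \cite[Theorem 3.5]{CHV}.

\begin{theorem}[Broadband approximate cloaking]\label{THM band}
Let $\Gamma=[k_-,k_+]\subset(0,\infty)$ and $c_*>0$. Assume that $k_\epsilon^2>c_*\epsilon^{-3}$ if $d=3$, that $k_\epsilon^2>c_*|\ln\epsilon|/\epsilon$ if $d=2$, and that $\|u^i\|_{L^2(B_2)}\le C_2$ for all $k\in\Gamma$. Then there is $c_1=c_1(k_-,k_+,c_*)>0$ such that, for $\epsilon<c_1$, $k\in\Gamma$ and $R>2$,
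\[
\|u_c^s\|_{L^2(B_R\setminus B_2)}\lesssim\eta_\epsilon,\qquad \|u_\infty\|_{L^\infty(S_1)}\lesssim\eta_\epsilon,
\qquad\text{where}\quad\eta_\epsilon=\begin{cases}\epsilon,&d=3,\\ 1/|\ln\epsilon|,&d=2.\end{cases}
\]
The implicit constants depend only on $k_-,k_+,c_*,C_2$ and, in the first estimate, on $R$.
\end{theorem}

\begin{remark}
The proof of Theorem~\ref{THM main} uses nothing about $q-1$ except that it is bounded and vanishes outside $B_2$. It therefore applies to non-radial maps $F$ as well. It does use that the small set being expanded is a ball, as it is in the theorems of \cite{CHV}. The estimates of \cite{NV12} allow other shapes.
\end{remark}

\section{The scattering estimates}

\subsection{Proof of Theorems~\ref{THM main} and \ref{THM band}}

Denote the quadratic mean of a function over $S_r$ by
\[
[w]_r=\left(\frac1{|S_r|}\int_{S_r}|w|^2\,ds\right)^{1/2}.
\]
We need two lemmas, which are proved in Sections~\ref{SECT means} and \ref{SECT potential}.

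\begin{lemma}\label{LEM means}
The function $|\Phi_k|$ is decreasing. If $w$ is an outgoing $H^1_{loc}$ solution of $\Delta w+k^2w=0$ in $\RR^d\setminus\overline B_\epsilon$, then
\[
[w]_r\le\rho(r)\,[w]_\epsilon\quad\text{for all }r\ge\epsilon,\qquad\text{where}\quad\rho(r)=\frac{|\Phi_k(r)|}{|\Phi_k(\epsilon)|}\le1 .
\]
\end{lemma}

\begin{lemma}\label{LEM potential}
There is an absolute constant $C_0$ such that $\|\Phi_k*f\|_{L^\infty(\RR^d)}\le C_0\,a(k)\|f\|_{L^2}$ for all $k>0$ and all $f\in L^2(\RR^d)$ vanishing outside $B_2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{THM main}]
Take $c=1/(24C_0)$ and write $\delta=k^2a(k)M_{\epsilon,k}<c$. Let $f=k^2(q-1)u$ in $\CO$ and $f=0$ elsewhere. Set $v=\Phi_k*f$ and $\mu=\sup_{\RR^d}|v|$. By Lemma~\ref{LEM potential},
\begin{equation}\label{mu}
\mu\le C_0\,\delta\,\|u\|_{L^2(\CO)}<\infty .
\end{equation}
By \eqref{u} and (a), $w=u-u^i-v$ is an outgoing solution of $\Delta w+k^2w=0$ outside $\overline B_\epsilon$. Since $u=0$ on $S_\epsilon$, we have $|w|\le C+\mu$ there. Lemma~\ref{LEM means} now gives
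\begin{equation}\label{key}
[u-u^i]_r\le[w]_r+[v]_r\le C\rho(r)+2\mu,\qquad r\ge\epsilon .
\end{equation}

We first integrate \eqref{key} over $\epsilon<r<2$. We have $\rho(r)=\epsilon/r$ for $d=3$, $\rho\le1$ for $d=2$, and $|B_2|\le36$ in both cases. Hence
\[
\|u-u^i\|_{L^2(\CO)}\le C\,\|\rho(|\cdot|)\|_{L^2(\CO)}+2\mu|B_2|^{1/2}\le6C\epsilon^{d-2}+12\mu .
\]
Insert this in \eqref{mu}. Since $12C_0\delta\le\frac12$, the term containing $\mu$ is absorbed by the left side, and
\begin{equation}\label{mu2}
\mu\le2C_0\,\delta\left(\|u^i\|_{L^2(B_2)}+6C\epsilon^{d-2}\right).
\end{equation}

Next we integrate \eqref{key} over $2<r<R$, where $\rho(r)\le\rho(1)$. Together with \eqref{mu2} this gives
\[
\|u_c^s\|_{L^2(B_R\setminus B_2)}\le|B_R|^{1/2}\Big(C\rho(1)+4C_0\,\delta\left(\|u^i\|_{L^2(B_2)}+6C\epsilon^{d-2}\right)\Big).
\]
For $d=2$ we have $\rho(1)=|H_0(k)|/|H_0(\epsilon k)|$, which yields \eqref{2d}. For $d=3$ we have $\rho(1)=\epsilon$ and $\delta\epsilon\le c\epsilon$, which yields \eqref{3d}.
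\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM band}]
Let $k\in\Gamma$, and let $\epsilon$ be small in terms of $k_-,k_+,c_*$. Then $k_\epsilon^2\ge2k_+^2$, so $|\sigma_\epsilon(k)|\le2/k_\epsilon^2$, and \eqref{g} gives
\[
M_{\epsilon,k}\le2\epsilon^{1-d}/k_\epsilon^2\le2\eta_\epsilon/c_* .
\]
In particular $k^2a(k)M_{\epsilon,k}<c$. Interior elliptic regularity bounds $\|u^i\|_{L^\infty(B_1)}$ in terms of $k_+$ and $C_2$, so Theorem~\ref{THM main} applies. Since $|H_0|$ is decreasing, (c) shows that
\[
\frac{|H_0(k)|}{|H_0(\epsilon k)|}\le\frac{|H_0(k_-)|}{|H_0(\epsilon k_+)|}\lesssim\frac1{|\ln\epsilon|},
\]
and the first estimate follows.

For the second, fix a smooth function $\chi$ equal to $0$ in $B_3$ and to $1$ outside $B_4$. The function $\chi u_c^s$, extended by zero, is outgoing and satisfies $(\Delta+k^2)(\chi u_c^s)=2\nabla\chi\cdot\nabla u_c^s+u_c^s\Delta\chi$ in $\RR^d$. By (a) and one integration by parts,
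\[
u_\infty(\hat x)=\gamma_d\int_{B_4\setminus B_3}u_c^s(y)\,e^{-ik\hat x\cdot y}\left(\Delta\chi-2ik\,\hat x\cdot\nabla\chi\right)dy .
\]
Now apply the Cauchy-Schwarz inequality and the first estimate with $R=4$.
\end{proof}

\subsection{Decay of spherical means: Proof of Lemma~\ref{LEM means}}\label{SECT means}

By Bessel's equation, $(pf')'+mf=0$ in $\re z>0$ for each of the choices
\[
\text{(I)}\quad f=\sqrt z\,H_\nu(z),\quad p=1,\quad m=1-\frac{\nu^2-\frac14}{z^2};
\qquad\qquad
\text{(II)}\quad f=H_0(z),\quad p=m=z .
\]
Fix $t>0$. Along the half-line $z=t+is$, $s\ge0$, the equation gives
\[
\frac{d}{ds}\left(pf'\overline f\,\right)=-i\left(m|f|^2+p|f'|^2\right).
\]
By (c), $f$ and $f'$ decay exponentially as $s\to\infty$. Integrating in $s$ and taking real parts, we obtain
\begin{equation}\label{green}
-\frac{p(t)}2\,\frac{d}{dt}|f(t)|^2=\int_0^\infty\left(|f|^2\im m+|f'|^2\im p\right)(t+is)\,ds .
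\end{equation}

In case (II), $\im m=\im p=s$, so $|H_0|$ is decreasing. Thus $|\Phi_k|$ is decreasing for $d=2$, as it obviously is for $d=3$.

In case (I), $\im p=0$ and $\im m=(\nu^2-\frac14)\,2ts/|z|^4$. So $\sqrt t\,|H_\nu(t)|$ is nonincreasing for $\nu\ge\frac12$ and nondecreasing for $0\le\nu\le\frac12$. Since $0\le\nu_0\le\frac12$, the quotient $|H_{\nu_0+n}(t)|/|H_{\nu_0}(t)|$ is nonincreasing for every $n\ge1$, and trivially for $n=0$.

By (b), $|w_Y(r)|/|\Phi_k(r)|$ is therefore nonincreasing in $r>\epsilon$ for every spherical harmonic $Y$. The function $w_Y$ is continuous up to $r=\epsilon$, because $w\in H^1(\CO)$. Hence $|w_Y(r)|\le\rho(r)|w_Y(\epsilon)|$. Squaring and summing over an orthonormal basis of spherical harmonics proves the lemma. \qed

\subsection{Bounds for the volume potential: Proof of Lemma~\ref{LEM potential}}\label{SECT potential}

Since $|\Phi_k|$ is decreasing, for every $x\in\RR^d$ we have
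\[
\int_{B_2}|\Phi_k(|x-y|)|^2\,dy\le\int_{B_1}|\Phi_k(|y|)|^2\,dy+|B_2|\,|\Phi_k(1)|^2 .
\]
By the Cauchy-Schwarz inequality, it suffices to bound the right side by an absolute constant times $a(k)^2$. For $d=3$ this is clear from $|\Phi_k(r)|=1/(4\pi r)$. For $d=2$, (c) gives $|H_0(t)|\lesssim a(t)$ for all $t>0$, with an absolute constant. As $1+|\ln(kr)|\le(1+|\ln k|)(1+|\ln r|)$, we get
\[
|\Phi_k(r)|\lesssim a(kr)\le a(k)\max\{1+|\ln r|,\,r^{-1/4}\}\le4\,a(k)\,r^{-1/4},\qquad0<r\le1,
\]
and $|y|^{-1/4}$ is square integrable on $B_1$. \qed

\medskip
The proofs of Theorems~\ref{THM main} and \ref{THM band} are now complete.

\appendix
\section{Appendix: Transmission eigenvalues}

Let $\kappa=\sqrt{k_\epsilon^2-\frac14}-\frac i2$, so that the poles of $\sigma_\epsilon$ are $\kappa$ and $-\overline\kappa$. After the change of variables $F$, a number $k\in\CC\setminus\{\kappa,-\overline\kappa\}$ is a transmission eigenvalue of the cloak if the problem
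\[
\begin{gathered}
\Delta w+k^2qw=0\ \text{ in }\CO,\qquad \Delta v+k^2v=0\ \text{ in }B_2,\\
w=0\ \text{ on }S_\epsilon,\qquad w-v=\partial_r(w-v)=0\ \text{ on }S_2
\end{gathered}
\]
has a nontrivial weak solution $(w,v)\in L^2(\CO)\times L^2(B_2)$ with $w-v\in H^1(\CO)$. The next statement contains \cite[Theorem 3.1]{CHV}, where discreteness is proved outside a compact region that includes $0$, $\kappa$ and $-\overline\kappa$. Unlike the variational argument given there, our proof uses the radial symmetry of $q$.

\begin{theorem}
The set of transmission eigenvalues is invariant under $k\mapsto-\overline k$, does not meet $\RR\cup i\RR$, and has no limit point in $\CC\setminus\{0,\kappa,-\overline\kappa\}$.
\end{theorem}

\begin{proof}
The invariance follows by conjugating the equations, since $\sigma_\epsilon(-\overline k)=\overline{\sigma_\epsilon(k)}$.

Put $L_nf=r^{1-d}(r^{d-1}f')'-n(n+d-2)r^{-2}f$, and define $V_n$ on $(0,2]$ and $W_n$ on $[\epsilon,2]$ by
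\[
L_nV_n+k^2V_n=0,\quad\lim_{r\to0}r^{-n}V_n=1;\qquad\quad L_nW_n+k^2qW_n=0,\quad W_n(\epsilon)=0,\quad W_n'(\epsilon)=1 .
\]
Both are holomorphic in $k\in\CC\setminus\{\kappa,-\overline\kappa\}$. Suppose $k$ is an eigenvalue. For some spherical harmonic, of degree $n$ say, the coefficients of $w$ and $v$ are not both zero. They are multiples of $W_n$ and $V_n$ with the same Cauchy data at $r=2$, so $r^{d-1}(W_n'V_n-W_nV_n')$ vanishes at $r=2$. Integrating its derivative over $(\epsilon,2)$ gives
\begin{equation}\label{wronskian}
\epsilon^{d-1}V_n(\epsilon)=k^2\sigma_\epsilon(k)\int_\epsilon^2g\,V_nW_n\,r^{d-1}\,dr .
\end{equation}

\emph{Imaginary $k$.} If $k=i\tau$ with $\tau\in\RR$, then $\sigma_\epsilon(k)=(k_\epsilon^2+\tau^2+\tau)^{-1}>0$. Both differential equations take the form $(r^{d-1}f')'=b(r)f$ with $b\ge0$, so $V_n>0$ and $W_n\ge0$. The left side of \eqref{wronskian} is then positive and the right side is not. This covers $k=0$ as well.

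\emph{Real $k\ne0$.} Here $V_n$ is real, so $(W_n(2),W_n'(2))$ is a complex multiple of a real vector. Thus $\im(r^{d-1}W_n'\overline{W_n})$ vanishes at both $\epsilon$ and $2$. Its derivative is $-k^3|\sigma_\epsilon(k)|^2g|W_n|^2r^{d-1}$, which has one sign and is not identically zero. This is a contradiction.

\emph{Discreteness.} Let $E\subset\CC\setminus\{0,\kappa,-\overline\kappa\}$ be compact. For each $n$, \eqref{wronskian} is a holomorphic equation in $k$ that fails at $k=0$, so it has finitely many solutions in $E$. It remains to show that it has none in $E$ when $n$ is large.

For $k=0$ and $n\ge1$, the functions $V_n$ and $W_n$ reduce to
\[
r^n\qquad\text{and}\qquad\psi_n(r)=\frac{\epsilon}{2n+d-2}\left((r/\epsilon)^n-(\epsilon/r)^{n+d-2}\right).
\]
For $k\in E$, let $(f,\phi,Q,r_0)$ stand for either $(V_n,r^n,1,0)$ or $(W_n,\psi_n,q,\epsilon)$, and put $h=f/\phi$. Then $h$ is continuous on $[r_0,2]$, $h(r_0)=1$, and
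\[
r^{d-1}\phi(r)^2h'(r)=-k^2\int_{r_0}^rQ(s)\,\phi(s)^2h(s)\,s^{d-1}\,ds .
\]
Since $0\le\phi(s)\le(s/r)^n\phi(r)$ for $r_0\le s\le r$, we get $|h'|\le n^{-1}\sup|k^2Q|\,\sup|h|$. Hence $h=1+O(1/n)$, uniformly in $r$ and in $k\in E$. As $n\to\infty$, the left side of \eqref{wronskian} therefore tends to zero uniformly on $E$. The right side equals
\[
k^2\sigma_\epsilon(k)\left(1+O(1/n)\right)\int_\epsilon^2g\,\psi_n\,r^{n+d-1}\,dr ,
\]
and its modulus tends to infinity uniformly on $E$.
\end{proof}

\end{document}
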